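# Optimal Competitive Ratios for the Online Set Multicover Problems

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the online set $k$-multicover problem, in which elements arrive one at a time and each must be covered at once by $k$ distinct sets. Let $m$ be the maximum frequency and $d$ the maximum set size. Berman and DasGupta gave a randomized algorithm with competitive ratio about $\log_2 m\ln d$. We give a better algorithm and an unconditional lower bound. Together they determine the optimal randomized ratio up to an absolute constant for all $m$, $d$ and $k$, both with and without weights, and up to a factor $1+o(1)$ in the main range. For example, when $k=1$ and $m,d$ are polynomially related, the optimal ratio is $(1+o(1))\ln m\ln d$. We also prove a lower bound of $\Omega(\log M\log n)$ for $M$ sets and $n$ elements, removing the doubly logarithmic loss from a recent bound of Levin for a wide range of $M$ and $n$.

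## 1 Introduction

This paper is about the Weighted Online Set $k$-multicover problem, $\mathbf{WOSC}_k$. A family $\mathcal S$ of sets with costs $c_S>0$ is hidden from the algorithm, and elements arrive one at a time. With element $i$ comes the list $\mathcal S_i$ of the sets that contain it, and their costs, where $|\mathcal S_i|\ge k$. The algorithm must then enlarge its collection $\mathcal T$ of selected sets so that $|\mathcal S_i\cap\mathcal T|\ge k$. Selections are final. We write $\mathbf{OSC}_k$ for the case of unit costs, and drop the subscript when $k=1$. Sets are told apart by name, so two sets may have the same elements.

A randomized algorithm has *competitive ratio* $R$ if, on every input fixed in advance, its expected cost is at most $R$ times the offline optimum. We use the following notation.

- $V$ is the set of elements that arrive.
- $m$ and $d$ are upper bounds on the frequencies $|\mathcal S_i|$ and on the set sizes, and $q=m-k+1$.
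- $\mathcal T^*$ is an optimal solution, and $c(\cdot)$ is the total cost of a collection.
- $\kappa\ge1$ is any number with $c(\mathcal S_i\cap\mathcal T^*)\ge\kappa c_S$ for all $i$ and all $S\in\mathcal S_i\cap\mathcal T^*$. One can always take $\kappa=1$, and for unit costs one can take $\kappa=k$.

*Our algorithm does not know $m$, $d$ or $\kappa$. Our lower bounds allow an algorithm to know these parameters and to use unlimited computation.*

### 1.1 Motivations and applications

The problem models clients that must each be served by $k$ servers. It also arises in choosing experiments for the reverse engineering of gene and protein networks [3]. There $k$ is large, so the dependence of the ratio on $k$ matters.

### 1.2 Summary of prior work

Alon et al. [1] introduced online set cover. For a set system known in advance they gave a deterministic ratio of $O(\log|\mathcal S|\log|V|)$, and a deterministic lower bound that is smaller by a doubly logarithmic factor. Alon, Azar and Gutner [2] treated repeated elements. The main theorem of Berman and DasGupta [3] gives, for $\mathbf{WOSC}_k$, the ratio

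$$1+\log_2 m\cdot\max\Big\{5,\ 2+\ln\frac{d}{\kappa\log_2 m}\Big\}.$$

For general covering integer programs, Gupta and Nagarajan [5] obtained $O(\log m\log d)$, and Koufogiannakis and Young [7] obtained $m$.

Korman [6] proved a lower bound of $\Omega(\log|\mathcal S|\log|V|)$ for polynomial-time randomized algorithms, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Unconditional randomized bounds beyond $\Omega(\log|\mathcal S|)$ are recent. Doron-Arad and Naor [4] proved $\Omega(\sqrt{|\mathcal S|})$ for exponentially large universes. Levin [8] proved

$$\Omega\Big(\frac{\log|\mathcal S|\log|V|}{\log\log|\mathcal S|+\log\log|V|}\Big)\qquad\text{for }\log^2|V|\le|\mathcal S|\le2^{|V|}.$$

Tang and Zhang [11] showed that the ratio $2$ is optimal for $m=2$, $k=1$ and unbounded $d$.

### 1.3 Summary of our results and techniques

Define

$$\lambda=\ln\Big(e+\frac{d}{\kappa\ln(1+q)}\Big),\qquad h=\Big\lceil\frac\kappa d\Big\rceil,\qquad \rho=\min\Big\{d,\ 1+\lambda\ln\Big(1+\frac{q}{h\lambda}\Big)\Big\}.\tag{1}$$

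- We give an algorithm with ratio $O(\rho)$ (Theorem 1 and Corollary 2). In effect, the factor $\log_2m$ of [3] becomes $\ln(1+q/(h\lambda))$. This lowers the leading constant, and it can also lower the order of magnitude. For $k=1$ and $m\approx\ln d\ln\ln d$, the upper bounds above give $O(\log d\log\log d)$, while $\rho=\Theta(\log d\log\log\log d)$. For unit costs with $m=2k$ and $k\ge d\ge2$, we get $O(\log d)$ however large $m$ is.

- The optimal ratio is $\Theta(\rho)$ for **all** $m,d,k$, with $\kappa=1$ for $\mathbf{WOSC}_k$ and $\kappa=k$ for $\mathbf{OSC}_k$. It is $(1+o(1))\lambda\ln(q/\lambda)$ whenever $\lambda\to\infty$ and $q/\lambda\to\infty$ (Theorem 5).

- For $M$ sets and $n$ elements, the optimal ratio for $\mathbf{OSC}$ is $\Theta(\log M\cdot\log(2n/\log_2M))$ whenever $(\log\log n)^2\le\log_2M\le n$ (Theorem 8).

- For deterministic algorithms that know the set system, we close the gap left in [1] when $\log_2^2n\le M\le n$ (Theorem 11).

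Two points remain open. We do not determine the leading constant in general when $\lambda$ or $q/\lambda$ is bounded. Also, Theorem 8 does not match the upper bound when $\log M=o((\log\log n)^2)$, although it is never weaker in order than the bound of [8].

### 1.4 Comparison with previous work

Like the algorithm of [3], ours is a randomized form of winnowing [9]. From [3] we take the accumulated probabilities, the parameter $\kappa$, padding with $k-1$ extra sets, and the observation that each wrongly selected set leaves one more optimal set to be charged. The main difference is that we select exactly one set at a time, from a normalized distribution. Dividing selection probabilities by costs goes back to Pitt [10].

The proof of Theorem 8 builds on [8]. Lemma 9 modifies Levin's colored tree, and the hidden bit string in Lemma 10 is his amplification, which in turn resembles a product construction in [6]. Levin gives each set a new coordinate for every copy of the tree, and this causes the doubly logarithmic loss. Our version of the tree has many disjoint solutions, so one coordinate can serve many copies.

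## 2 A Randomized Winnowing Algorithm

Fix $0<\varepsilon<1/2$. Each set $S$ carries a number $y_S$, initially $0$. One execution of lines A2–A7 below is a *step*. It takes $O(m)$ arithmetic operations.

```
// after receiving an element i //
A1  while δ := k − |S_i ∩ T| is positive
A2      U ← S_i − T;   S0 ← a cheapest set in U
A3      w_S ← min{y_S, 1} for S in U;   s ← max{1, Σ_{S in U} w_S}
A4      β_S ← (1−2ε) w_S / s + ε/|U| + ε·[S = S0]   for S in U
A5      μ ← 1 / Σ_{S in U} (β_S / c_S);   p_S ← μ β_S / c_S
A6      y_S ← y_S + p_S   for S in U
A7      draw one set of U from the distribution p and insert it into T
```

Figure 1: Algorithm **A-Single**

### 2.1 A guided tour of the analysis

Suppose that $k=1$ and all costs are $1$. An element whose sets have accumulated total probability $s$ is still uncovered with probability at most about $e^{-s}$. So the steps with $s>\lambda$ cost about $de^{-\lambda}$ per optimal set.

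In every other step, an optimal set $S$ gains about $y_S/\lambda+\varepsilon/m$. Thus $y_S+\varepsilon\lambda/m$ grows by a factor of about $1+1/\lambda$. The expected final value of $y_S$ is at most $1$, so this happens about $\lambda\ln(m/\lambda)$ times. The value of $\lambda$ in (1) balances the two costs.

## 3 A Uniform Analysis of Algorithm A-Single

**Theorem 1** *The competitive ratio of* **A-Single** *is at most $d/\varepsilon$. For every real $\lambda\ge1$ and every integer $h\ge1$, it is also at most*

$$\Big(\frac{\lambda+2}{1-2\varepsilon}+\frac1\varepsilon\Big)\ln\Big(1+\frac{1+(q-1)/h}{\varepsilon\lambda}\Big)+\frac{d}{\varepsilon\kappa}\big(h-1+e^{-\lambda}\big).$$

**Corollary 2** *Fix $\varepsilon$, and let $\lambda,h,\rho$ be as in (1).*

(a) *The ratio is $O(\rho)$.*

(b) *If $\lambda\to\infty$ and $q/\lambda\to\infty$, the ratio is at most $\big(\frac1{1-2\varepsilon}+o(1)\big)\lambda\ln(q/\lambda)$.*

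### 3.1 The overall scheme

Given the past, a step has expected cost $\sum_Sp_Sc_S=\mu\sum_S\beta_S\le\mu$. It therefore suffices to bound the expected sum of $\mu$ over all steps. Since $\beta_{S_0}\ge\varepsilon$,

$$\mu\le c_S/\varepsilon\qquad\text{for every }S\in U.\tag{2}$$

At the start of a step for element $i$, put

$$j=|U\cap\mathcal T^*|,\qquad a=|(\mathcal S_i-\mathcal T^*)\cap\mathcal T|,\qquad Y=\sum_{S\in\mathcal S_i-\mathcal T^*}y_S .$$

The collection $\mathcal S_i\cap\mathcal T^*$ has at least $k$ members, and $k-\delta-a$ of them are selected. Hence

$$j\ge\delta+a,\qquad |U|\le q-1+\delta.\tag{3}$$

By (2) and (3), $\varepsilon\mu$ is at most the $\delta$-th largest cost in $\mathcal S_i\cap\mathcal T^*$. The steps for $i$ have distinct values of $\delta$, so together they contribute at most $c(\mathcal S_i\cap\mathcal T^*)/\varepsilon$. Since

$$\sum_ic(\mathcal S_i\cap\mathcal T^*)\le d\,c(\mathcal T^*),\tag{4}$$

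the bound $d/\varepsilon$ follows.

Call a step *late* if $\delta<h$, *congested* if $Y>(\lambda+1)j$, and *ordinary* if it is neither. The next two lemmas give the second bound of Theorem 1.

### 3.2 Charges due to ordinary steps

Put $b=(\lambda+2)/(1-2\varepsilon)$ and $q_h=1+(q-1)/h$.

**Lemma 3** *The expected sum of $\mu$ over ordinary steps is at most $(b+1/\varepsilon)\ln\big(1+\frac{q_h}{\varepsilon\lambda}\big)\,c(\mathcal T^*)$.*

**Proof.** Let $\eta=\varepsilon b/q_h$, and define

$$\Psi(y)=\int_0^y\frac{du}{\min\{u,1\}+\eta},\qquad \Phi=\sum_{S\in\mathcal T^*}c_S\Psi(y_S).$$

The potential $\Phi$ starts at $0$ and never decreases.

The final value of $y_S$ is the sum of the conditional probabilities of selecting $S$. Its expectation is therefore the probability that $S$ is ever selected, which is at most $1$. As $\Psi$ is increasing and concave, Jensen's inequality bounds the expected final value of $\Phi$ by

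$$\Psi(1)\,c(\mathcal T^*)=\ln(1+1/\eta)\,c(\mathcal T^*)\le\ln\Big(1+\frac{q_h}{\varepsilon\lambda}\Big)c(\mathcal T^*).$$

In an ordinary step, $s\le\max\{1,Y+j\}\le(\lambda+2)j$. Also $j\ge\delta\ge h$, so (3) gives $|U|\le jq_h$. Thus every $S\in U$ has $\beta_S\ge(w_S+\eta)/(bj)$, and $\Psi(y_S)$ grows by at least

$$\ln\Big(1+\frac{p_S}{w_S+\eta}\Big)\ge\ln\Big(1+\frac{\mu}{bjc_S}\Big)\ge\frac{\mu}{bjc_S+\mu}\ge\frac{\mu}{jc_S(b+1/\varepsilon)}.$$

The last inequality uses (2). Multiply by $c_S$ and sum over the $j$ sets of $U\cap\mathcal T^*$. We find that $\Phi$ grows by at least $\mu/(b+1/\varepsilon)$, and the lemma follows. ❑

### 3.3 Charges due to late and congested steps

**Lemma 4** *The expected sum of $\mu$ over late and congested steps is at most $\frac d{\varepsilon\kappa}(h-1+e^{-\lambda})\,c(\mathcal T^*)$.*

**Proof.** Every step for $i$ has $\mu\le c(\mathcal S_i\cap\mathcal T^*)/(\varepsilon\kappa)$, by (2), (3) and the definition of $\kappa$. At most $h-1$ of these steps are late. By (4), it remains to show that the expected number of congested steps for $i$ is at most $e^{-\lambda}$.

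Fix $i$, and follow its quantities $Y$ and $a$ from the beginning of the whole run. Let

$$\theta=\frac{\lambda}{\lambda+1},\qquad Z=e^{\theta Y}(1-\theta)^a .$$

Initially $Z=1$. In a step for any element, $Y$ increases by some $p\in[0,1]$ determined by the past, and $a$ increases by one with that same probability $p$. So $Z$ is multiplied in expectation by $e^{\theta p}(1-\theta p)\le1$. Thus $Z$ is a nonnegative supermartingale, over at most $|\mathcal S|$ steps.

Let $D$ be the value of $\delta$ at the first congested step for $i$, with $D=0$ if there is no such step. There are at most $D$ congested steps for $i$. At the start of the first one, $Y>(\lambda+1)(D+a)$ by (3), so

$$Z\ge e^{\lambda D}\Big(\frac{e^\lambda}{\lambda+1}\Big)^a\ge De^\lambda .$$

Optional stopping gives $\mathsf E[D]\le e^{-\lambda}$. ❑

### 3.4 Proof of Corollary 2

(a) The first term in Theorem 1 is $O\big(1+\lambda\ln(1+\frac q{h\lambda})\big)$. For the second term, note that

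$$\frac{d(h-1)}\kappa\le1,\qquad \frac d\kappa e^{-\lambda}\le\min\Big\{\frac d\kappa,\ \ln(1+q)\Big\}.$$

This minimum is below $1$ if $h>1$. It is at most $\lambda\ln(1+q/\lambda)$ if $h=1$. Now combine with the bound $d/\varepsilon$.

(b) Eventually $d>\kappa$, so $h=1$. The first term is $(\frac1{1-2\varepsilon}+o(1))\lambda\ln(q/\lambda)$. The second is at most $\varepsilon^{-1}(\ln\lambda+\ln(1+q/\lambda))$, which is of lower order. ❑

## 4 Lower Bounds on Competitive Ratios

Each randomized lower bound below uses a random input that is independent of the algorithm's coins. By averaging, some fixed input then gives the same bound.

### 4.1 Matching lower bounds for $\mathbf{WOSC}_k$ and $\mathbf{OSC}_k$

**Theorem 5** *Let $m\ge k\ge1$ and $d\ge1$. Take $\kappa=1$ for $\mathbf{WOSC}_k$ and $\kappa=k$ for $\mathbf{OSC}_k$, and let $\lambda,\rho$ be as in (1). In both problems, the optimal randomized competitive ratio is $\Theta(\rho)$, with absolute constants. If $\lambda\to\infty$ and $q/\lambda\to\infty$, it is $(1+o(1))\lambda\ln(q/\lambda)$.*

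The upper bounds follow from Corollary 2, since $\varepsilon$ can be arbitrarily small. The main lower bound repeatedly merges groups of sets at random. This scatters the algorithm's selections while keeping a small cover available.

**Lemma 6** *Let $q,d',g$ be positive integers, let $N=g^{d'}$, and let $\nu>0$. For every algorithm for $\mathbf{OSC}$ there is a random input with frequencies at most $q$, set sizes at most $d'$, at most $d'N$ elements, and optimum at most $N$, on which the expected cost is at least*

$$N\cdot\min\Big\{d'\Big(e^{-\nu}-\frac{q^2}g\Big),\ \sum_{f=1}^q\big(1-e^{-\nu/f}\big)\Big\}.$$

**Proof.** There are $qN$ sets and at most $d'$ rounds. After round $t$, the *live* sets form $g^{d'-t}$ *blocks*, and each block consists of $f_t$ *groups* of $g^t$ sets. We maintain this invariant: any choice of one group from every block covers all elements so far. The optimum is then at most $N$. Initially all sets are live and $f_0=q$.

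Let $a_t$ be the expected fraction of the live sets that are selected at the end of round $t$, with $a_0=0$. This is a number, not a random variable. Define the nonincreasing function

$$F(a)=\big|\{f\in\{1,\dots,q\}:(1-a)^f\ge e^{-\nu}\}\big| .$$

If $F(a_{t-1})=0$, the input ends. Otherwise put $f_t=F(a_{t-1})$ and carry out round $t$ as follows.

1. Number the groups of each block in an independent, uniformly random order.
2. Split the blocks into fixed batches of $g$. Each batch becomes one new block. For $u\le f_t$, its $u$-th group is the union of the $u$-th groups of the old blocks. All other sets cease to be live.
3. Order each new group independently and uniformly at random. For each new block and each $v\le g^t$, present an element that lies exactly in the $v$-th sets of the block's $f_t$ groups.

Steps 1 and 2 preserve the expected selected fraction of the live sets. Hence $a_t\ge a_{t-1}$, and the numbers $f_t$ are nonincreasing, as step 2 requires. The invariant is preserved. Each round presents $N$ elements, and no set contains two of them.

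Let $Nc_t$ be the expected number of selections in round $t$. We bound $c_t$ in two ways.

First, condition on the history before the round. Consider one new element, and let $\bar a$ be the selected fraction among the old live sets of its batch. The element's $f_t$ sets come from independent, uniformly random old blocks. These blocks are distinct with probability at least $1-q^2/g$. Given distinct blocks, the sets are independent and uniform in their blocks. So their joint distribution is within total variation distance $q^2/g$ of $f_t$ independent uniform draws from the batch.

The element is therefore uncovered at the start of the round with probability at least $(1-\bar a)^{f_t}-q^2/g$. Each uncovered element needs its own new set. Averaging over batches and histories, and using convexity, we get

$$c_t\ge(1-a_{t-1})^{f_t}-q^2/g\ge e^{-\nu}-q^2/g .$$

Second, there are $f_tN$ live sets, so

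$$c_t\ge f_t(a_t-a_{t-1})\ge\int_{a_{t-1}}^{a_t}F(a)\,da .$$

If all $d'$ rounds take place, sum the first bound. Otherwise $F$ vanishes at the last $a_t$, and summing the second bound gives $\int_0^1F=\sum_{f=1}^q(1-e^{-\nu/f})$. ❑

To *pad* an input with $u$ sets, cut it into runs of $d$ consecutive elements. For each run, add $u$ new sets containing exactly the elements of that run. These sets have cost $1$ in $\mathbf{OSC}_k$ and arbitrarily small positive cost in $\mathbf{WOSC}_k$.

The next lemma is the standard halving argument, with padding.

**Lemma 7** *In the setting of Theorem 5, let $1\le t\le d$ be an integer with $t(2^{t-1}-1)\le(q-1)/h$. Then every algorithm has ratio at least $t/4$.*

**Proof.** Let $j=\lceil\kappa t/d\rceil$, so that $j\le k$ and $j\le th$. Take $j2^{t-1}$ sets of unit cost and present $t$ elements. The first lies in all these sets. Each later one lies in a uniformly random half of the sets containing its predecessor. Repeat this $d$ times with fresh sets, and pad the whole input with $k-j$ sets.

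All frequencies are at most $k+j(2^{t-1}-1)\le m$. The last $j$ sets of each repetition, together with the padding, form a solution. The padding costs at most $t(k-j)\le jd$ in $\mathbf{OSC}_k$ and is negligible in $\mathbf{WOSC}_k$. So the optimum is at most $2jd$.

After each element, the algorithm holds at least $j$ of its non-padding sets. The next halving discards at least $j/2$ of these in expectation. Each repetition therefore costs at least $jt/2$ in expectation. ❑

**Proof of Theorem 5.** Let $x=d/(\kappa\ln(1+q))$, so that $e^\lambda=e+x$.

First let $x$ be large, so that $h=1$. The $o(1)$ terms in this case depend only on $x$. Put

$$d'=\Big\lceil\frac d{\kappa\lambda}\Big\rceil\le d,\qquad \nu=\lambda-2\ln\lambda .$$

An algorithm for the multicover problem, run on an input padded with $k-1$ sets, gives an algorithm for $\mathbf{OSC}$. Apply Lemma 6 to it, with $g$ a large multiple of $d$. The padded input has frequencies at most $m$.

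Since $d/(\kappa\lambda)\ge1$ for large $x$, we have $d'\le2d/(\kappa\lambda)$. The padding thus costs at most $(k-1)d'N/d\le2N/\lambda$ in $\mathbf{OSC}_k$, and it is negligible in $\mathbf{WOSC}_k$. So the optimum is at most $(1+o(1))N$. Moreover,

$$d'e^{-\nu}\ge\frac{x}{e+x}\,\lambda\ln(1+q),\qquad 
\sum_{f=1}^q(1-e^{-\nu/f})\ge\sum_{f=1}^q\frac\nu{f+\nu}\ge\nu\ln\Big(1+\frac q{1+\nu}\Big).$$

Letting $g\to\infty$, we find that the ratio is at least $(1-o(1))\lambda\ln(1+q/\lambda)$, uniformly in $q$. This proves the asymptotic statement. As $\lambda\ln(1+q/\lambda)\ge\ln2$, it also gives $\Omega(\rho)$ whenever $x$ exceeds some absolute constant $x_0$.

If $x\le x_0$, then $\lambda=O(1)$ and $\rho=O(\min\{d,1+\ln(1+q/h)\})$. The largest $t$ allowed in Lemma 7 is then $\Omega(\rho)$. ❑

### 4.2 Lower bounds in terms of the numbers of sets and elements

The inputs of Lemma 6 are very large. We now bound the size of the input instead of $m$ and $d$.

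**Theorem 8** *Let $2\le M\le2^n$ and $r=\log_2(2n/\log_2M)$, and suppose that $M\ge r^2$. On inputs with at most $M$ sets and at most $n$ elements, every randomized algorithm for $\mathbf{OSC}$ has ratio*

$$\Omega\Big(r\log M\cdot\min\Big\{1,\frac{\log M}{\log^2(2r)}\Big\}\Big).$$

*In particular, the optimal ratio is $\Theta(r\log M)$ when $\log_2M\ge(\log\log n)^2$.*

The upper bound $O(r\log M)$ follows from [3], or from Corollary 2 with $m=M$ and $d=n$. For the lower bound we use the following lemma, proved in the Appendix. Write $[f]=\{1,\dots,f\}$.

**Lemma 9** *Let $f\ge1$, $L=8f$ and $c_0=2^{-52}$. There is a random sequence of at most $f8^f$ subsets of $[L]\times[f]$, called requests, together with random permutations $\pi_1,\dots,\pi_L$ of $[f]$, such that:*

(i) *for every $g\in[f]$, the row $\{(\ell,\pi_\ell(g)):\ell\in[L]\}$ meets every request;*

(ii) *every online algorithm that irrevocably picks points, so as to meet each request when it arrives, picks at least $c_0Lf$ points in expectation.*

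**Lemma 10** *For all positive integers $f,P,Q$, with $L=8f$, there is a random input with $L^Pf^Q2^{PQ}$ sets, at most $PQL^P8^f$ elements, and optimum at most $L^P$, on which every algorithm has expected cost at least $c_0fPQL^P/2$.*

**Proof.** The sets are the tuples $(x,g_1,\dots,g_Q,z)$ with $x\in[L]^P$, $g_j\in[f]$ and $z\in\{0,1\}^{PQ}$. Draw $z^*\in\{0,1\}^{PQ}$ uniformly.

The input consists of *passes* $(j,p)\in[Q]\times[P]$, in lexicographic order. If $u$ passes precede the current one, a set is *live* when its $z$ agrees with $z^*$ in the first $u$ bits.

Pass $(j,p)$ uses an independent sample from Lemma 9, with permutations $\pi^{j,p}_\ell$. Put

$$\phi_x=\pi^{j,1}_{x_1}\circ\cdots\circ\pi^{j,p-1}_{x_{p-1}},$$

which is the identity if $p=1$. A *line* is a subset of $[L]^P$ obtained by fixing all coordinates except $x_p$. Note that $\phi_x$ is constant on each line. For a given line, let the point $(\ell,g)$ stand for all live sets that have $x$ on this line, $x_p=\ell$, and $g_j=\phi_x(g)$. Distinct pairs of a line and a point stand for disjoint collections of sets.

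Take the requests in order. For each request, and then for each of the $L^{P-1}$ lines, present an element lying exactly in the sets that the points of the request stand for.

*The optimum.* Let $\gamma_j(x)=\pi^{j,1}_{x_1}\circ\cdots\circ\pi^{j,P}_{x_P}(1)$, and take the $L^P$ sets

$$(x,\gamma_1(x),\dots,\gamma_Q(x),z^*).$$

They are always live. On a line of pass $(j,p)$ we have $\gamma_j(x)=\phi_x(\pi^{j,p}_{x_p}(g))$, where $g$ depends only on $x_{p+1},\dots,x_P$ and so is constant on the line. Our sets therefore represent a whole row. By (i), they cover all elements of that line.

*The algorithm.* Fix a pass and a line. Regard a point as picked once one of the sets it stands for is selected, even if this happened in an earlier pass. This defines an online algorithm for Lemma 9. Indeed, the earlier passes are independent of the current sample, and the other lines reveal no future request.

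By (ii), summed over the lines, at least $c_0fL^P$ live sets are selected at the end of the pass, in expectation. The next bit of $z^*$ is independent of everything seen so far. So each of these sets now ceases to be live with probability $1/2$. A set ceases to be live only once, and summing over the $PQ$ passes completes the proof. ❑

**Proof of Theorem 8.** Let $J=\log_2M$, so that $n=J2^{r-1}$. If $r$ is below a suitable constant, use a single repetition of the halving input of Lemma 7, with $k=1$ and $t=\lfloor J\rfloor$. This gives $\Omega(J)$.

Otherwise put $f=\lfloor r/4\rfloor$ and $b=\log_2(8f)$, and choose $P$ and $Q$ as follows.

- If $J<4b$, take $P=Q=1$. There are $16f^2\le r^2\le M$ sets.
- If $J\ge4b$, take $P=\lfloor\min\{b,J/(2b)\}\rfloor$ and $Q=\lfloor J/(4b)\rfloor$. There are at most $2^{Pb+2Qb}\le M$ sets.

In both cases $PQ\le J$ and $PQ=\Omega(\min\{J,J^2/b^2\})$. The number of elements is at most $J2^{b^2+3f}$, which is at most $n$ for large $r$. Lemma 10 gives the ratio $\Omega(fPQ)$, as claimed. ❑

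### 4.3 Deterministic algorithms that know the set system

In the model of [1], the algorithm is given the whole set system, but it does not know which elements will arrive. The following bound matches the upper bound of [1].

**Theorem 11** *For large $n$ and $\log_2^2n\le M\le n$, there is a set system with at most $M$ sets and at most $n$ elements on which every deterministic algorithm has ratio $\Omega(\log M\log n)$.*

**Proof.** Let $H=\lfloor\min\{\frac12\log_2M,\frac18\log_2n\}\rfloor$, and let $\ell$ be the largest power of $4$ not exceeding $\frac1{16}\log_2n$. Then $\ell\le2^H$.

The sets are the leaves of a complete 4-ary tree of height $H$. For a nonempty collection $B$ of nodes of equal depth, let $T(B)$ count the nodes of $B$ and their ancestors. For each $B$ with $T(B)\le H+2\ell$, create an element $e_B$ lying exactly in the leaves below $B$. A rooted subtree is described by four bits per node, so there are at most $16^{H+2\ell}\le n$ elements.

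By postponing selections, we may assume that the algorithm selects only when an uncovered element arrives, and then selects one set containing it. Start with $B$ equal to all $\ell$ nodes of depth $\log_4\ell$. While the depth of $B$ is less than $H$, perform the following phase.

1. Repeat $\ell/2$ times: present $e_B$, and delete from $B$ the node above the selected leaf.
2. Split the remaining nodes into a left half and a right half. Keep the half with the smaller value of $T$.
3. Replace the $\ell/4$ kept nodes by their $\ell$ children.

The two halves have at most $H$ ancestors in common. So a phase changes $T(B)$ to at most $(T(B)+H)/2+\ell$, and $T(B)\le H+2\ell$ holds throughout.

Every presented element is uncovered, and any surviving leaf covers them all. There are at least $H/2$ phases, so the ratio is at least $\ell H/4$. ❑

## References

[1] N. Alon, B. Awerbuch, Y. Azar, N. Buchbinder and J. Naor. *The online set cover problem*, SIAM Journal on Computing 39(2), 2009.

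[2] N. Alon, Y. Azar and S. Gutner. *Admission control to minimize rejections and online set cover with repetitions*, SPAA 2005; arXiv:0803.2842.

[3] P. Berman and B. DasGupta. *Approximating the online set multicover problems via randomized winnowing*, Theoretical Computer Science 393, 2008; arXiv:1102.4005.

[4] I. Doron-Arad and J. Naor. *A tight $\widetilde\Omega(\sqrt m)$ information-theoretic lower bound for randomized online set cover*, arXiv:2609.12183, 2026.

[5] A. Gupta and V. Nagarajan. *Approximating sparse covering integer programs online*, arXiv:1205.0175, 2012.

[6] S. Korman. *On the use of randomization in the online set cover problem*, M.Sc. thesis, Weizmann Institute of Science, 2004.

[7] C. Koufogiannakis and N. E. Young. *Greedy $\Delta$-approximation algorithm for covering with arbitrary constraints and submodular cost*, Algorithmica 66, 2013.

[8] R. Levin. *An $\tilde\Omega(\log n\log m)$ information-theoretic lower bound for randomized online set cover*, arXiv:2609.20610, 2026.

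[9] N. Littlestone. *Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm*, Machine Learning 2, 1988.

[10] L. Pitt. *A simple probabilistic approximation algorithm for vertex cover*, technical report, Yale University, 1985.

[11] Z. G. Tang and Y. Zhang. *A tight bound on online vertex cover under edge arrivals*, arXiv:2608.04994, 2026.

## Appendix

## A Proof of Lemma 9

Let $X=[L]\times[f]$, so that $|X|=8f^2$. Call $\{\ell\}\times[f]$ a *column*.

A *node* is a pair $(\sigma,g)$, where $\sigma$ is a binary string of length less than $2f$ and $g\in[f]$. Its children, when they exist, are $(\sigma0,g)$ and $(\sigma1,g)$. The nodes thus form $f$ binary trees.

For $\tau\in\{0,1\}^f$ and $0\le t\le f$, let $F_t$ be the forest of nodes whose string begins with the first $t$ bits of $\tau$. A *top* of $F_t$ is a subset $C$, possibly empty, that contains the parent of each of its non-root nodes. Its *boundary* $\partial C$ consists of the nodes of $F_t-C$ that are roots or children of nodes of $C$.

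For $t<f$, the trees of $F_t$ have height at least $f$. A top with at most $f$ nodes is described by one bit for each root and one bit for each child of a member. This takes at most $3f$ bits, so there are at most $8^f$ such tops.

**The labels.** Label the nodes with points of $X$, one at a time, in order of nondecreasing string length. Choose the label of $(\sigma,g)$ uniformly among the points that satisfy both of the following conditions.

- The point lies in no column used by a proper ancestor of $(\sigma,g)$.
- The point is not the label of a previously labelled node $(\sigma',g')$ with $\sigma'$ a prefix of $\sigma$, where $\sigma'=\sigma$ is allowed.

Each condition excludes at most $2f^2$ points, so at least $|X|/2$ choices remain.

Call a set $W$ of nodes *large* if $|W|\ge f^2/4$ and, for some $\tau$, it has the form $C_0\cup\dots\cup C_{f-1}$, where $C_t$ is a top of $F_t$ with $f$ nodes. There are at most $2^f8^{f^2}\le2^{4f^2}$ large sets.

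Fix a large $W$ and a set $A\subseteq X$ with $|A|\le2^{-50}|X|$. Given the earlier labels, each label falls in $A$ with probability at most $2^{-49}$. So all labels of $W$ fall in $A$ with probability at most $2^{-49f^2/4}$. There are at most $2^{12f^2}$ pairs $(W,A)$. By the union bound, we can fix a labelling such that

$$\text{every large set has more than }2^{-50}|X|\text{ distinct labels.}\tag{5}$$

**The requests.** Draw $\tau$ uniformly. In round $t=0,\dots,f-1$, go through the tops $C$ of $F_t$ with $|C|<f$ in a fixed order, and request the set of labels of $\partial C$. There are at most $f8^f$ requests.

**Proof of (i).** Extend $\tau$ by zeros to length $2f-1$. This determines one root-to-leaf path in each of the $f$ trees. By the labelling rules, all labels on these paths are distinct, and no path uses a column twice. Each column therefore has exactly as many unused points as there are paths that miss it. Assign those points to those paths, one each. This partitions $X$ into $f$ rows, each with one point per column, and so defines $\pi_1,\dots,\pi_L$.

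For $t<f$, each path has more than $f$ nodes in $F_t$, starting at a root. Hence it meets $\partial C$ whenever $|C|<f$.

**Proof of (ii).** At the end of round $t$, consider the largest top of $F_t$ whose labels have all been picked. No label on its boundary has been picked, so this top must have at least $f$ nodes. By a fixed rule, choose inside it a top $C_t$ with exactly $f$ nodes.

This choice is independent of bit $t+1$ of $\tau$. So each node of $C_t$ lies outside $F_{t+1}$ with probability at least $1/2$. The sets $C_t-F_{t+1}$ are pairwise disjoint. Hence $W=\bigcup_tC_t$ satisfies $\mathsf E|W|\ge f^2/2$.

Since $|W|\le f^2$, the set $W$ is large with probability at least $1/3$. All its labels have been picked. By (5), the expected number of picked points is at least $2^{-50}|X|/3\ge c_0Lf$. ❑
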